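\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\BPic}{\mathbf{Pic}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Lift}[1]{(\mathrm L_{#1})}
\newcommand{\Cond}[1]{(\mathrm C_{#1})}

\begin{document}
\title{A necessary and sufficient condition for the cuspidalization of $l$-adic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

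Fix a prime $l$ and a field $k$ of characteristic zero. A smooth geometrically connected curve $Y/k$ and an extension $K/k$ give an exact sequence
\[ 1\to \h_1(Y_{\bar k},\Z_l)\to \pi_1^{[ab,l]}(Y_K)\to G_K\to 1, \]
in which the geometric fundamental group has been replaced by its maximal abelian pro-$l$ quotient. Its splittings are the $l$-adic sections of $Y$ over $K$. We call them \emph{sections} for short.

Throughout, $X/k$ is a smooth proper geometrically connected curve of genus $g$, with Jacobian $J$, and $U$ is the complement of a nonempty reduced divisor $D$. The cuspidalization problem for $l$-adic sections asks when the following property holds.

\medskip
$\Lift K$\quad \emph{Every section of $X$ over $K$ lifts to a section of $U$ over $K$.}
\medskip

This is the abelian analogue of the cuspidalization of profinite sections, which, taken over all finitely generated fields, is equivalent to Grothendieck's section conjecture \cite{Bre}.

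Call $D$ a \emph{torsion packet} if the difference of any two of its geometric points is torsion in $J$. For $k$ finitely generated, Borne and Emsalem \cite[Th\'eor\`eme 1]{BE} proved $\Lift k$ under three hypotheses: these differences are torsion of order prime to $l$, the divisor $D$ splits over a Galois extension of degree prime to $l$, and $U$ has a section. With Stix, they later lifted profinite sections over $\Q$ to the cuspidally central quotient when $D$ is a union of torsion packets \cite{BES}. Over $p$-adic fields, Sa\"idi \cite{Sai} and Choi \cite{Cho} use local duality to study the abelian sections that lift to small open subsets. To our knowledge, the pairs $(X,D)$ for which all sections lift have not been characterized. We characterize them by the following condition.

\medskip
$\Cond K$\quad \emph{There is a divisor $E$ on $X_K$, of degree $n$ prime to $l$, such that $nz-E$ is torsion in $J$ for every geometric point $z$ of $D$.}

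\begin{thm}\label{main}
Let $k$ be finitely generated over $\Q$, and let $l$ be any prime.
\begin{enumerate}
\item Property $\Lift K$ holds for every extension $K/k$ if and only if $\Cond k$ holds.
\item Suppose that $k$ is a number field. Then $\Lift K$ holds for every \emph{finite} extension $K/k$ if and only if
\begin{enumerate}
\item $\Cond{k_v}$ holds for every place $v\mid l$, and
\item in case $l=2$ and $g$ is even, $X$ has a divisor of odd degree over every completion of $k$.
\end{enumerate}
\end{enumerate}
\end{thm}

Condition $\Cond K$ forces $D$ to be a torsion packet. Conversely, a torsion packet containing one closed point of degree prime to $l$ satisfies $\Cond k$, with $E$ that point, whatever the order of the torsion. So Theorem \ref{main} contains the theorem of Borne and Emsalem, and it gives:

\begin{cor}\label{cormain}
Let $k$ be a number field, and suppose that $D$ contains a rational point. The following are equivalent:
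\begin{enumerate}
\item $D$ is a torsion packet;
\item for some prime $l$, property $\Lift K$ holds for every finite extension $K/k$;
\item for every prime $l$, property $\Lift K$ holds for every extension $K/k$.
\end{enumerate}
\end{cor}

The proof goes as follows. For a torsion packet, the obstruction to lifting varies with the section by cup product with a single class in $\h^1(k,J[l^\infty])$. This yields the sufficiency of the conditions. For their necessity we must produce sections that do not lift. Over $l$-adic fields, local duality does this. Over number fields, it is known that there are many sections \cite{CS}. But since Tate--Shafarevich groups are not known to be finite, counting sections does not rule out that all of them come locally from points of $J$. We therefore prove that every local section is global over some finite extension. This is a case of a general fact.

\begin{thm}\label{glob}
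Let $k$ be a number field and $v$ a place of $k$. Let $T$ be a free $\Z_l$-module of finite rank with a continuous action of $G_k$, unramified outside a finite set of places. There is a finite extension $K$ of $k$, contained in $k_v$, such that $\h^1(K,T)\to \h^1(k_v,T)$ is surjective.
\end{thm}

The obstruction is described in \S\ref{obs}, and the first part of Theorem \ref{main} is proved in \S\ref{packets}. Theorem \ref{glob} is proved in \S\ref{globsec}. In \S\ref{nf} we finish the proof of Theorem \ref{main}, and give a necessary and sufficient condition for $\Lift k$ over one fixed number field (Theorem \ref{fixed}).

In \S\ref{fg} we consider finite extensions of an arbitrary finitely generated field. Corollary \ref{cormain} remains true there when $J$ can be defined over $\bar\Q$. For general $J$ we obtain only a necessary condition. We do not prove that it is sufficient, but we show that its sufficiency is equivalent to the Tate conjecture for divisors. Examples are given in \S\ref{ex}.

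\section{The obstruction to cuspidalization}\label{obs}

In this section $K$ is any extension of $k$. Cohomology is continuous, and $M\{l\}$ denotes the $l$-primary torsion of $M$. The \emph{index} of a scheme of finite type over a field is the greatest common divisor of the degrees of its closed points. For local and global duality we refer to \cite[Ch.~I]{Mil} and \cite[Ch.~VII--VIII]{NSW}.

\subsection{The generalized Jacobian}

Let $\BPic_{X,D}$ be the Picard scheme of the curve obtained by pinching $D$ to a rational point. Put
\[ P=\BPic^1_{X},\quad J_D=\BPic^0_{X,D},\quad P_D=\BPic^1_{X,D},\quad R=(\Res_{D/k}\Gm)/\Gm. \]
Then $J_D$ is an extension of $J$ by the torus $R$. The character group $\Lambda$ of $R$ is the group of divisors of degree zero on $X_{\bar k}$ supported on $D$. Put
\[ T=T_lJ=\h_1(X_{\bar k},\Z_l),\qquad W=\Hom(T,\mu_{l^\infty})=J[l^\infty]. \]
We have $T_lJ_D=\h_1(U_{\bar k},\Z_l)$, and two exact sequences dual to each other:
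\begin{gather}
0\to T_lR\to T_lJ_D\to T\to 0,\label{hom}\\
0\to W\to \h^1(U_{\bar k},\mu_{l^\infty})\to \Lambda\otimes\Q_l/\Z_l\to 0.\label{cohom}
\end{gather}
Write $\partial_K:\h^1(K,T)\to\h^2(K,T_lR)$ for the boundary map of \eqref{hom}. For an abelian variety $A$, write $\kappa:A(K)\to \h^1(K,T_lA)$ for the Kummer map. We use three known facts.

\medskip\noindent
(F1) \cite[Proposition 2.2, Remark 2.4]{HS} The curve $U$ has a section over $K$ if and only if $[P_D]$ is killed by the Kummer boundary $\h^1(K,J_D)\to\h^2(K,T_lJ_D)$, that is, lies in the maximal $l$-divisible subgroup. The same holds for $X$ and $[P]\in\h^1(K,J)$.

\medskip\noindent
(F2) \cite[\S2.2, \S4.1]{BES} The group $\h^1(K,R)=\ker(\Br K\to\Br D_K)$ is killed by the index of $D_K$, and Kummer theory gives an exact sequence
\[ 0\to \h^1(K,R)\{l\}\to \h^2(K,T_lR)\to T_l\h^2(K,R)\to0. \]
The last group is torsion free. So the torsion subgroup of $\h^2(K,T_lR)$ embeds in $\Br K$, functorially in $K$.

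\medskip\noindent
(F3) \cite[\S9]{Jan}, \cite[\S4]{BE} On $\Lambda^{G_K}\otimes\Q_l/\Z_l$, the boundary map of \eqref{cohom} is, up to sign, induced by the Kummer map of $J$. Dually, for $\delta\in\Lambda^{G_K}=\Hom_K(R,\Gm)$ and $x\in\h^1(K,T)$,
\[ \delta_*\partial_K(x)=\pm\, x\cup\kappa(\delta)\quad\text{in }\h^2(K,\Z_l(1))=T_l\Br K. \]

Every divisor on $X_K$ can be moved off $D$. Conversely, every $K$-point of $\BPic_{X,D}$ comes from a line bundle, because the pinched curve has a rational point. Hence the order of $[P_D]$ over $K$ is the index of $X_K$. By (F1), $U$ has a section whenever this index is prime to $l$.

\subsection{The lifting property in cohomological terms}

For a section $s$ of $X$ over $K$, let $o(s)\in\h^2(K,T_lR)$ be the class of the pullback along $s$ of $\pi_1^{[ab,l]}(U_K)\to\pi_1^{[ab,l]}(X_K)$. It vanishes if and only if $s$ lifts.

\begin{lem}\label{crit}
Suppose that $X$ has a section over $K$. Then $\Lift K$ holds if and only if $U$ has a section over $K$ and $\partial_K=0$.

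If all points of $D$ are rational over $K$, then $\Lift K$ holds if and only if $x\cup\kappa(\delta)=0$ for all $x\in\h^1(K,T)$ and $\delta\in\Lambda$.
\end{lem}

\begin{proof}
Given one section $s$, the sections are the products $xs$, where $x:G_K\to T$ is a cocycle. Lift $x$ and $s$ to continuous maps into $T_lJ_D$ and $\pi_1^{[ab,l]}(U_K)$. Computing the $2$-cocycle of their product gives $o(xs)=o(s)+\partial_K(x)$, whence the first assertion. In the second case $U$ has a section and $R$ is split, so (F3) applies.
\end{proof}

\begin{lem}\label{detect}
Let $A$ be an abelian variety over a finite extension $K$ of $\Q_l$, and let $a\in A(K)$ have infinite order. Then $x\cup\kappa(a)\neq0$ for some $x\in\h^1(K,T_lA^\vee)$.
\end{lem}

\begin{proof}
The group $A(K)$ has a subgroup of finite index isomorphic to a power of $\Z_l$, so $\kappa(a)$ has infinite order. By local duality the pairing is perfect modulo torsion.
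\end{proof}

\subsection{Period and index}

The following lemma is classical, compare \cite{Lic}.

\begin{lem}\label{perind}
If $[P]$ has order prime to $l$ over $K$, then $X_K$ has index prime to $l$, except possibly when $l=2$ and $g$ is even.
\end{lem}

\begin{proof}
Take $y\in\BPic^n_X(K)$ with $n$ prime to $l$, and let $b\in\Br K$ be the obstruction to representing $y$ by a divisor. The linear systems $|y|$ and $|\omega_X-y|$ are empty or are Severi--Brauer varieties of class $\pm b$. So $b$ is killed by $h^0(y)-h^1(y)=n+1-g$. Using $-y$, it is also killed by $-n+1-g$. If $l$ divides both numbers, then $l=2$ and $g$ is even. Otherwise $b$ has order prime to $l$, and the corresponding multiple of $y$ is represented by a divisor.
\end{proof}

\section{Torsion packets}\label{packets}

\subsection{The class of a torsion packet}

Suppose that $D$ is a torsion packet, and choose $z\in D(\bar k)$. Let $\epsilon\in\h^1(k,\Lambda)$ be the class of $\sigma\mapsto\sigma z-z$. Let $\varphi:\Lambda\to W$ send a divisor to the $l$-primary component of its class, and put
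\[ \tau=\varphi_*\epsilon\in\h^1(k,W). \]
This is the $l$-primary component of the image of $\epsilon$ in $\h^1(k,J_{\rm tors})$. So its restriction $\tau_K$ vanishes if and only if that image is killed over $K$ by some $n$ prime to $l$. In other words,
\begin{equation}\label{tauzero}
\tau_K=0\iff \text{$y-nz$ is torsion for some $n$ prime to $l$ and $y\in\BPic^n_X(K)$.}
\end{equation}

\begin{prop}\label{packet}
Let $D$ be a torsion packet and $K/k$ any extension.
\begin{enumerate}
\item For $x\in\h^1(K,T)$, the class $\partial_K(x)$ is torsion, and its image in $\Br K$ is $\pm\, x\cup\tau_K$.
\item Condition $\Cond K$ holds if and only if $\tau_K=0$ and $\Lift K$ holds.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $m$ kill the image of $\Lambda$ in $J$. For $\delta\in\Lambda$, let $f_\delta:U_{\bar k}\to\Gm$ be a function with divisor $m\delta$. The map
\[ \h_1(U_{\bar k},\Z_l)\to\Hom(\Lambda,\Q_l(1))=T_lR\otimes\Q,\qquad \gamma\mapsto\bigl(\delta\mapsto \tfrac1m f_{\delta*}\gamma\bigr), \]
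is equivariant, and is the natural inclusion on the subgroup $T_lR$ generated by inertia. It induces $\rho:T\to\Hom(\Lambda,\mu_{l^\infty})=R[l^\infty]$. The character $\rho(\cdot)(\delta)$ is the $l$-primary component of the monodromy of the \'etale cover $\sqrt[m]{f_\delta}$ of $X_{\bar k}$. So $\rho$ is the transpose of $\pm\varphi$.

The sequence \eqref{hom} is thus the pullback along $\rho$ of
\[ 0\to T_lR\to T_lR\otimes\Q\to R[l^\infty]\to0. \]
Hence $\partial_K(x)$ is the image of $\rho_*x$ in the subgroup $\h^1(K,R)\{l\}$ of (F2). The embedding $\h^1(K,R)\to\Br K$ is the boundary map of the sequence of tori dual to $0\to\Lambda\to\Z[D(\bar k)]\to\Z\to0$, so it is cup product with $\pm\epsilon$. Finally $\rho_*x\cup\epsilon=\pm\, x\cup\varphi_*\epsilon$.

2. If $\Cond K$ holds, then $\tau_K=0$ by \eqref{tauzero}, so $\partial_K=0$. The index of $X_K$ is prime to $l$, so $U$ has a section, and Lemma \ref{crit} gives $\Lift K$.

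Conversely, suppose that $\tau_K=0$ and that $\Lift K$ holds. Take $n$ and $y$ as in \eqref{tauzero}. Then $n[P]=0$, so $X$ has a section by (F1), and therefore $U$ has one. Let $\beta\in\h^1(K,R)$ be the class of the fibre of $\BPic_{X,D}\to\BPic_X$ over $y$. Its image in $\h^1(K,J_D)$ is $n[P_D]$. By (F1), the image of $\beta$ in $\h^2(K,T_lR)$ dies in $\h^2(K,T_lJ_D)$. As $\partial_K=0$, this image is zero, so $\beta$ has order $n'$ prime to $l$ by (F2). Then $n'y$ lifts to $\BPic_{X,D}(K)$ and is the class of a divisor $E$, as required.
\end{proof}

\subsection{Generic sections}

We need a formula from descent theory \cite[Theorem 4.1.1]{Sko}.

\medskip\noindent
(F4) Let $B/K$ be a smooth geometrically integral variety with $\bar K[B]^\times=\bar K^\times$. Let $\theta$ be a torsor over $B$ under a finite commutative $K$-group with Cartier dual $M$, of type $\lambda:M\to\Pic B_{\bar K}$. For $\alpha\in\h^1(K,M)$, the algebraic Brauer class $\alpha\cup\theta$ maps to $\lambda_*\alpha$ in $\h^1(K,\Pic B_{\bar K})$. In particular it is nonzero in $\Br K(B)$ if $\lambda_*\alpha\ne0$.

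\begin{lem}\label{generic}
For every nonzero $\alpha\in\h^1(K,W)$, there are an extension $K'/K$ and a class $x\in\h^1(K',T)$ with $x\cup\alpha\neq0$ in $\Br K'$.
\end{lem}

\begin{proof}
For each $i\geq1$, choose a linear representation of the $K$-group $J[l^i]$ on which the action is free on an open subset $V_i$ whose complement has codimension at least two. Let $J[l^n]$ act on $V_1\times\dots\times V_n$ through its quotients $J[l^i]$. Let $B_n$ be the quotient variety, and $x_n\in\h^1(B_n,J[l^n])$ the resulting torsor. Geometrically, $V_1\times\dots\times V_n$ has only constant units and has trivial Picard group. So the type $W[l^n]\to\Pic B_{n,\bar K}$ of $x_n$ is an isomorphism.

The projections $B_{n+1}\to B_n$ are dominant and compatible with the torsors. Over $K'=\bigcup_nK(B_n)$, the $x_n$ therefore define a class $x\in\h^1(K',T)$. Lift $\alpha$ to some $\h^1(K,W[l^{n_0}])$, and let $\alpha_n\ne0$ be the image of this lift in $\h^1(K,W[l^n])$ for $n\geq n_0$. By (F4), the compatible classes $x_n\cup\alpha_n\in\Br K(B_n)$ are all nonzero. So is their limit $x\cup\alpha$ in $\Br K'=\varinjlim\Br K(B_n)$.
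\end{proof}

\subsection{Proof of the first part of Theorem \ref{main}}

Condition $\Cond k$ implies $\Cond K$, hence $\Lift K$ by Proposition \ref{packet}. This holds for any $k$ of characteristic zero.

Conversely, suppose that $\Lift K$ holds for all $K$. Being finitely generated, $k$ embeds in a finite extension of $\Q_l$ over which all points of $D$ are rational. By Lemmas \ref{crit} and \ref{detect}, $D$ is a torsion packet.

The curve $X$ has a rational point, hence a section, over every extension $K'$ of $k(X)$. So $\partial_{K'}=0$ for all such $K'$. Proposition \ref{packet}(1) and Lemma \ref{generic} give $\tau_{k(X)}=0$. Since $G_{k(X)}\to G_k$ is surjective and inflation is injective, $\tau=0$. Now Proposition \ref{packet}(2) gives $\Cond k$. \qed

\section{Globalization of local classes}\label{globsec}

We now prove Theorem \ref{glob}. Until \S\ref{appl}, $T$ is any representation as in that theorem, of rank $m\geq1$, and $W=\Hom(T,\mu_{l^\infty})$. If the theorem failed, certain Selmer groups would grow linearly with the degree in extensions split at $v$. We construct cyclic extensions of large degree in which they stay bounded.

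\subsection{Preliminary choices}

The finite extensions of $k$ inside $k_v$ form a directed system, and $\h^1(k_v,T)$ is a finitely generated $\Z_l$-module. So the union of the images of the groups $\h^1(K,T)$ is a submodule, and it is attained by a single $K$. Suppose that it is proper. By local duality there is an element
\[ c\in\h^1(k_v,W)\quad\text{of order } l \]
orthogonal to the image of $\h^1(K,T)$, for every finite $K/k$ and every $k$-embedding $K\to k_v$. We shall derive a contradiction.

Choose an odd prime $p$ not dividing $l\cdot|\mathrm{GL}_m(\F_l)|$. Put $n_v=[k_v:\Q_l]$ if $v\mid l$, and $n_v=0$ otherwise. After enlarging $k$ inside $k_v$, we may assume that the number $r_2$ of complex places of $k$ satisfies
\begin{equation}\label{r2}
r_2\geq n_v+2+pm.
\end{equation}
Indeed, weak approximation gives irreducible polynomials of large degree with a root in $k_v$ and at most two real roots at a given archimedean place.

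Let $S_0$ be a finite set of places containing $v$, the places above $l$ and $\infty$, and the places where $T$ ramifies. By the Grunwald--Wang theorem there is a cyclic extension $F/k$ of degree $p$, split at $v$ and inert at the other finite places of $S_0$. Let $\Delta$ be its Galois group. Let $S$ be the union of $S_0$ and the set of places ramified in $F$, and let $S^-$ be the set of finite places of $S$ other than $v$. Put
\[ e=1-\frac1p\sum_{\sigma\in\Delta}\sigma,\qquad W'=W\otimes_{\Z_l}e\Z_l[\Delta]. \]
Let $M_1,\dots,M_t$ be the Jordan--H\"older factors of the $G_k$-module $W'[l]$. Put $M_i^*=\Hom(M_i,\mu_l)$ and $d_i=\dim M_i$, so that $\sum d_i=(p-1)m$. In this section dimensions are over $\F_l$.

The degree of $k(W[l],\mu_l)/k$ is prime to $p$. So $G_k$ acts on the $M_i$ and $M_i^*$ through the product of $\Delta$ and a group of order prime to $p$, and the factor $\Delta$ fixes no nonzero vector. Consequently:

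\medskip\noindent
$(\dagger)$ A closed subgroup of $G_k$ that surjects onto $\Delta$ has no nonzero invariants in the $M_i^*$ or in any subquotient of $W'$.
\medskip

\noindent This applies to $G_{k_u}$ for $u\in S^-$, and to $G_K$ when $[K:k]$ is a power of $l$.

For a finite extension $K/k$, let $G_{K,S}$ be the Galois group of the maximal extension of $K$ unramified outside the places above $S$. For a $G_{K,S}$-module $M$, put
\[ \Sigma(K,M)=\ker\Bigl(\h^1(G_{K,S},M)\to\prod_{w\text{ above }S^-}\h^1(K_w,M)\Bigr). \]

\subsection{Two estimates}

\begin{lem}\label{lower}
If $K/k$ is cyclic of degree $l^n$ and totally split at $S$, then
\[ \sum_i\dim\Sigma(K,M_i)\geq(p-1)l^n. \]
\end{lem}

\begin{proof}
The place $v$ splits completely in $KF$. Let $w\mid v$ be a place of $KF$. The family of local classes equal to $c$ at $w$ and to $0$ at the other places above $S$ is orthogonal to $\h^1(G_{KF,S},T)$. By Poitou--Tate duality it comes from $\h^1(G_{KF,S},W)$. So the image of
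\[ \Sigma(KF,W)\to\bigoplus_{w\mid v}\h^1(k_v,W) \]
contains a copy of the regular representation $\F_l[\Gal(KF/k)]$.

Apply the idempotent $e$. Shapiro's lemma gives $e\Sigma(KF,W)=\Sigma(K,W')$, so this group has a subquotient $(\Z/l)^{(p-1)l^n}$. Hence $\dim\Sigma(K,W')[l]\geq(p-1)l^n$.

By $(\dagger)$, an injection between subquotients of $W'$ induces an injection on $\h^1(K,\cdot)$, and on $\h^1(K_w,\cdot)$ for $w$ above $S^-$. So $\Sigma(K,\cdot)$ is left exact on these subquotients. It follows that $\dim\Sigma(K,W')[l]\leq\sum_i\dim\Sigma(K,M_i)$.
\end{proof}

\begin{prop}\label{upper}
Put $r=\sum_i\dim\Sigma(k,M_i)$. For every $n\geq1$ there is a cyclic extension $K/k$ of degree $l^n$, totally split at $S$, such that
\[ \sum_i\dim\Sigma(K,M_i)\leq(r+1)(p-1)m. \]
\end{prop}

The two estimates contradict each other once $l^n>(r+1)m$. So Theorem \ref{glob} follows from Proposition \ref{upper}.

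\subsection{Proof of Proposition \ref{upper}}

We lower Selmer ranks one prime at a time by imposing transverse local conditions, following the method of Mazur and Rubin \cite{MR1,MR2}. Here inequality \eqref{r2} and the twist by $\Delta$ take the place of their hypotheses on the image of Galois. Fix $n$.

\subsubsection{Admissible sets of primes}

An \emph{admissible set} is a finite set $Q$ of primes outside $S$, all totally split in $F(W[l],\mu_l)$, together with a cyclic extension $k^q/k$ of degree $l^n$ for each $q\in Q$. We require $k^q$ to be totally ramified at $q$, unramified elsewhere, and totally split at $S\cup(Q\setminus\{q\})$.

Let $\Sel_Q(M_i)\subset\h^1(k,M_i)$ be the Selmer group defined by the following local conditions $\mathcal F_u\subset\h^1(k_u,M_i)$:
\begin{itemize}
\item $\mathcal F_u=0$ for $u\in S^-$, and $\mathcal F_u=\h^1(k_u,M_i)$ for $u\in S\setminus S^-$;
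\item for $q\in Q$, $\mathcal F_q=\Hom(\Gal(k^q/k),M_i)$, the kernel of restriction to the completion of $k^q$;
\item elsewhere, $\mathcal F_u$ is the unramified subgroup $\h^1_{\rm ur}(k_u,M_i)$.
\end{itemize}
For $q\in Q$, the group $\mathcal F_q$ has dimension $d_i$ and meets $\h^1_{\rm ur}(k_q,M_i)$ trivially. Note that $\Sel_\emptyset(M_i)=\Sigma(k,M_i)$.

Let $\Sel_Q^*(M_i)\subset\h^1(k,M_i^*)$ be defined by the orthogonal conditions. As $M_i$ and $M_i^*$ have no invariants, the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} reads
\[ \dim\Sel_Q^*(M_i)-\dim\Sel_Q(M_i)=\sum_u\bigl(\dim\h^0(k_u,M_i)-\dim\mathcal F_u\bigr). \]
Each complex place contributes $d_i$. If $v$ is finite, it contributes at least $-(n_v+1)d_i$, by the local Euler characteristic formula. All other terms are nonnegative. By \eqref{r2},
\begin{equation}\label{big}
\dim\Sel_Q^*(M_i)\geq(pm+1)d_i\geq d_i+pm.
\end{equation}

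\subsubsection{Adding a prime}

\begin{lem}\label{step}
Every admissible set $Q$ extends to an admissible set $Q'=Q\cup\{q\}$, with $q\notin Q$, such that $\Sel_{Q'}(M_i)\subset\Sel_Q(M_i)$ for all $i$, and such that one of these inclusions is strict unless all the $\Sel_Q(M_i)$ vanish.
\end{lem}

\begin{proof}
Choose a finite set $S'\supset S\cup Q$ such that the ring of $S'$-integers $\mathcal O_{S'}$ is principal. Let $\Omega$ be the compositum of $F(W[l],\mu_{l^n})$, the fields $k^{q'}$ for $q'\in Q$, and the field generated by the $l^n$-th roots of all elements of $\mathcal O_{S'}^\times$. Then $\Gal(\Omega/k)$ is the product of $\Delta$ and a group of order prime to $p$. So $\h^1(\Gal(\Omega/k),M)=0$ for $M=M_i$ and $M=M_i^*$. A nonzero class in $\h^1(k,M)$ therefore restricts to a nonzero equivariant homomorphism $G_\Omega\to M$. This homomorphism is surjective because $M$ is simple.

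If some $\Sel_Q(M_j)$ is nonzero, fix a nonzero element $x$ in it. We claim that there is $\sigma\in G_\Omega$ such that
\begin{enumerate}
\item[(a)] for each $i$, evaluation at $\sigma$ maps $\Sel_Q^*(M_i)$ onto $M_i^*$;
\item[(b)] $x(\sigma)\neq0$, if $x$ has been chosen.
\end{enumerate}
Let $\lambda$ be a nonzero linear form on $M_i^*$. The map $y\mapsto\lambda\circ y$ embeds $\Sel^*_Q(M_i)$ in $\Hom(G_\Omega,\F_l)$. By \eqref{big}, the common kernel of the $\lambda\circ y$ has Haar measure at most $l^{-d_i-pm}$ in $G_\Omega$. There are fewer than $l^{d_i}$ such forms, and $t<pm$. So (a) fails on a set of measure less than $pm\,l^{-pm}\leq 1/2$. Condition (b) fails on a set of measure at most $1/2$. This proves the claim.

By Chebotarev's theorem, there is a prime $q\notin S'$, totally split in $\Omega$, with a Frobenius element satisfying (a) and (b). By class field theory, the maximal abelian extension of $k$ that is totally split at $S'$, tame at $q$ and unramified elsewhere has group $(\mathcal O_{S'}/q)^\times/\mathcal O_{S'}^\times$, and is totally ramified at $q$. Since $q$ splits in $\Omega$, this group has a cyclic quotient of order $l^n$. This defines $k^q$, and $Q'$ is admissible.

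Let $x'\in\Sel_{Q'}(M_i)$. By global reciprocity, its localization $x'_q$ is orthogonal to the image of $\Sel_Q^*(M_i)$. By (a), that image is all of $\h^1_{\rm ur}(k_q,M_i^*)$. So $x'_q$ is unramified. As it lies in $\mathcal F_q$, it is zero. Therefore
\[ \Sel_{Q'}(M_i)=\ker\bigl(\Sel_Q(M_i)\to\h^1(k_q,M_i)\bigr). \]
By (b), $x$ does not belong to $\Sel_{Q'}(M_j)$.
\end{proof}

\subsubsection{The cyclic extension}

Starting from the empty set, Lemma \ref{step} gives an admissible set $Q$ of $r+1$ primes with $\Sel_Q(M_i)=0$ for all $i$. Let $\chi_q:G_k\to\Z/l^n$ be a character cutting out $k^q$, and let $K$ be the field cut out by $\sum_{q\in Q}\chi_q$. At $q\in Q$, the fields $K$ and $k^q$ have the same completion. So $K/k$ has degree $l^n$, is totally ramified at $Q$, unramified elsewhere, and totally split at $S$. Put $\Gamma=\Gal(K/k)$.

Let $\Sigma_i\subset\Sigma(K,M_i)$ be the subgroup of classes vanishing at the $r+1$ places above $Q$. All classes of $\Sigma(K,M_i)$ are unramified at these places, so $\Sigma_i$ has codimension at most $(r+1)d_i$.

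By $(\dagger)$, restriction identifies $\h^1(k,M_i)$ with $\h^1(K,M_i)^\Gamma$. The local behaviour of $K/k$ shows that it identifies $\Sel_Q(M_i)$ with $\Sigma_i^\Gamma$. Hence $\Sigma_i^\Gamma=0$. As $\Gamma$ is an $l$-group, $\Sigma_i=0$. Thus $\dim\Sigma(K,M_i)\leq(r+1)d_i$. This proves Proposition \ref{upper} and Theorem \ref{glob}. \qed

\subsection{Application to sections}\label{appl}

We return to $T=T_lJ$.

\begin{cor}\label{globsections}
Let $k$ be a number field. Every section of $X$ over $k_v$ is conjugate under $T$ to the restriction of a section over a finite extension of $k$ contained in $k_v$.
\end{cor}

\begin{proof}
Suppose that $X$ has a section over $k_v$. The class of $\pi_1^{[ab,l]}(X)$ in $\h^2(k,T)$ is killed by the degree of any closed point of $X$. So it is the boundary of some $\xi\in\h^1(k,T/l^nT)$. It vanishes over $k_v$, so $\xi_v$ lifts to $\h^1(k_v,T)$. By Theorem \ref{glob}, after enlarging $k$ inside $k_v$ and changing $\xi$ by an element of $\h^1(k,T)$, we may assume $\xi_v=0$.

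Now $G_{k_v}$ is the intersection of the $G_K$ for $K\subset k_v$ finite over $k$, and $T/l^nT$ is finite. So $\xi$ dies over one such $K$, and $X$ has a section over $K$. The given section differs from its restriction by a class in $\h^1(k_v,T)$, and we apply Theorem \ref{glob} once more.
\end{proof}

\section{Consequences over number fields}\label{nf}

In this section $k$ is a number field.

\subsection{Reduction to local fields}

\begin{lem}\label{hasse}
The map $\h^2(k,T_lR)\to\prod_v\h^2(k_v,T_lR)$ is injective.
\end{lem}

\begin{proof}
If $k'/k$ is a finite extension splitting $R$, then $\h^2(k',T_lR)$ is a sum of copies of $T_l\Br k'$. By the Hasse principle for Brauer groups, an element of the kernel dies over $k'$, so it is torsion. By (F2) it is then a locally trivial element of $\Br k$, hence zero.
\end{proof}

\begin{prop}\label{locglob}
Property $\Lift K$ holds for all finite extensions $K$ of $k$ if and only if it holds for all finite extensions $K$ of all completions of $k$.
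\end{prop}

\begin{proof}
Every finite extension of $k_v$ is a completion of a finite extension of $k$, so the direct implication follows from Corollary \ref{globsections}. The converse is Lemma \ref{hasse}, applied to $o(s)$ over each finite extension of $k$.
\end{proof}

\subsection{The local problem}

\subsubsection{Places not dividing $l$}

\begin{lem}\label{away}
Let $K$ be a finite extension of $k_v$, where $v\nmid l$ may be archimedean. Suppose that $X$ has a section over $K$. Then $[P]$ has order prime to $l$ over $K$, and the following are equivalent: $\Lift K$ holds; $U$ has a section over $K$; the index of $X_K$ is prime to $l$.
\end{lem}

\begin{proof}
The groups $\varprojlim J(K)/l^n$, $\h^1(K,J)\{l\}$ and $\h^1(K,R)$ are finite, hence so is $\h^1(K,J_D)\{l\}$. By (F1), $[P]$ has order prime to $l$, and the last two conditions are equivalent.

By Lemma \ref{crit}, it remains to show that they imply $\partial_K=0$. The same finiteness shows that $\kappa:J(K)\to\h^1(K,T)$ is surjective. The index of $X_K$ kills $\ker(\Br K\to\Br X_K)$. So any point of $J(K)$, multiplied by this index, is represented by a divisor and lifts to $J_D(K)$. Hence $\partial_K\circ\kappa=0$.
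\end{proof}

\subsubsection{Places dividing $l$}

\begin{lem}\label{above}
Let $v\mid l$. Then $\Lift K$ holds for all finite extensions $K/k_v$ if and only if $\Cond{k_v}$ holds.
\end{lem}

\begin{proof}
The condition is sufficient by Proposition \ref{packet}. Conversely, suppose that $\Lift K$ holds for all finite $K/k_v$. By Lemmas \ref{crit} and \ref{detect}, $D$ is a torsion packet. By Proposition \ref{packet}(2), it is enough to show $\tau_{k_v}=0$. As $X$ may have no section over $k_v$, we first construct a suitable extension.

Let $\Omega/k_v$ be generated by $W$ and the points of $D$. The group $\Gal(\Omega/k_v)$ has an open pro-$l$ subgroup, and $\tau_{k_v}$ is inflated from it. Choose an odd prime $p\neq l$ that does not divide its order and exceeds the order of the finite group $W^{G_{k_v}}$. Let $F/k_v$ be unramified of degree $p$.

The $\F_l[\Gal(F/k_v)]$-module $F^\times/l$ is semisimple, and has larger dimension than its module of invariants $k_v^\times/l$. So it has a nontrivial simple quotient $V$, and $|V|>p$. Local class field theory gives a Galois extension $K/k_v$ with group $V\rtimes\Z/p$. This group has no nontrivial quotient of order prime to $p$, so $K$ is linearly disjoint from $\Omega$.

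In particular $W^{G_K}=W^{G_{k_v}}$. The norm map between these groups is multiplication by $p|V|$, which is zero. Dually, the restriction $\h^2(k_v,T)\to\h^2(K,T)$ is zero, so $X$ has a section over $K$. Then $\partial_K=0$ by Lemma \ref{crit}. By Proposition \ref{packet}(1) and local duality, $\tau_K=0$. Since $G_K$ surjects onto $\Gal(\Omega/k_v)$, we get $\tau_{k_v}=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

We apply Proposition \ref{locglob}. By Lemma \ref{above}, the places above $l$ give exactly condition (a).

Let $v\nmid l$. By Lemmas \ref{away} and \ref{perind}, property $\Lift K$ holds for all finite $K/k_v$, except possibly when $l=2$ and $g$ is even. In that case we use that $\BPic^{g-1}_X$ has a point over every local field (\cite[Theorem 7]{Lic}, and \cite[\S2]{GH} over $\mathbb R$). As $g-1$ is odd, $X$ has a section over $k_v$ by (F1). By Lemma \ref{away}, $\Lift K$ then holds for all finite $K/k_v$ if and only if $X_{k_v}$ has odd index. This is condition (b) at $v$. At the places above $2$, condition (b) follows from (a). \qed

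\subsection{The case of a fixed number field}

For $v\mid l$, let $N_v\subset\h^1(k_v,W)$ be the image of $\h^0(k_v,\Lambda\otimes\Q_l/\Z_l)$ under the boundary map of \eqref{cohom}.

\begin{thm}\label{fixed}
Suppose that $X$ has a section over the number field $k$. Then $\Lift k$ holds if and only if
\begin{enumerate}
\item for each $v\mid l$, every element of $N_v$ is the localization of a class in $\h^1(k,W)$ that vanishes at all other places, and
\item $[P_D]$ lies in the maximal $l$-divisible subgroup of $\h^1(k,J_D)$.
\end{enumerate}
\end{thm}

\begin{proof}
By (F1) and Lemma \ref{crit}, we may assume that $U$ has a section, and must show that the first condition is equivalent to $\partial_k=0$. For $v\nmid l$ we have $\partial_{k_v}=0$ by Lemma \ref{away}. For $v\mid l$, the kernel of $\partial_{k_v}$ is the orthogonal of $N_v$, by local duality. By Lemma \ref{hasse}, $\partial_k=0$ if and only if each $N_v$ is orthogonal to $\h^1(k,T)$.

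Let $S$ consist of the places above $l$ and $\infty$ and the places of bad reduction of $J$. For $u\notin S$, Frobenius has no eigenvalue $1$ on $T$. So $\h^1_{\rm ur}(k_u,W)=0$, and dually every class in $\h^1(k_u,T)$ is unramified. Thus $\h^1(k,T)=\h^1(G_{k,S},T)$, and $\h^1(G_{k,S},W)$ consists of the classes that vanish outside $S$. Poitou--Tate duality for $G_{k,S}$ concludes the proof.
\end{proof}

\begin{cor}\label{fixedcor}
Suppose that $D$ has index prime to $l$.
\begin{enumerate}
\item If the residue field of each point of $D$ has only one place above $l$, then $\Lift k$ holds.
\item If the $l^\infty$-Selmer group of $J/k$ is finite, then $\Lift k$ holds if and only if every element of $\Lambda^{G_{k_v}}$ is torsion in $J$, for every $v\mid l$.
\end{enumerate}
\end{cor}

\begin{proof}
The curve $U$ has a section. The order of $\h^1(k_v,\Lambda)$ is the index of $D_{k_v}$, which is prime to $l$. By (F3), $N_v$ is therefore the Kummer image of $\Lambda^{G_{k_v}}\otimes\Q_l/\Z_l$.

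In the first case, $v$ is unique and $\Lambda^{G_{k_v}}=\Lambda^{G_k}$. The global Kummer classes satisfy the first condition of Theorem \ref{fixed}, since $J(k_u)\otimes\Q_l/\Z_l=0$ for $u\nmid l$.

In the second case, the global classes in that condition lie in the finite Selmer group, while $N_v$ is divisible. So the condition means that every $N_v$ is zero, that is, every $\Lambda^{G_{k_v}}$ has torsion image in $J(k_v)$.
\end{proof}

\section{Finite extensions of finitely generated fields}\label{fg}

Let $k$ be finitely generated over $\Q$. Over $\bar k$, an abelian variety is isogenous to a product $A_0\times A_1$, where $A_0$ can be defined over $\bar\Q$ and no nonzero factor of $A_1$ can. We call $A_0$ its \emph{constant part}. By the \emph{Tate conjecture for divisors} we mean the surjectivity of $\Pic(Y)\otimes\Q_l\to\h^2(Y_{\bar K},\Q_l(1))^{G_K}$ for all smooth projective varieties $Y$ over all finitely generated fields $K/\Q$.

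\begin{thm}\label{fgthm}
Suppose that $D$ has index prime to $l$.
\begin{enumerate}
\item If $\Lift K$ holds for all finite $K/k$, then $\Lambda$ has torsion image in the constant part of $J$. The converse holds if $J_{\bar k}$ can be defined over $\bar\Q$.
\item The converse holds for all such $(k,X,D)$ if and only if the Tate conjecture for divisors is true.
\end{enumerate}
\end{thm}

\begin{proof}
By (F2), $\h^2(K,T_lR)$ is torsion free, so $\Lift{K'}$ implies $\Lift K$ for $K'/K$ finite. We may thus enlarge $k$ so that the points of $D$ and an isogeny $J\to A_0\times A_1$ are defined over $k$, and $A_0$ comes from a number field $k_0\subset k$. Write $(a_0,a_1)$ for the image of $\delta\in\Lambda$. As $T_l\Br K$ is torsion free, Lemma \ref{crit} shows that $\Lift K$ is equivalent to
\begin{equation}\label{cupzero}
x\cup\kappa(a_i)=0\quad\text{for all }\delta\in\Lambda,\ i\in\{0,1\},\ x\in\h^1(K,T_lA_i^\vee).
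\end{equation}

1. Suppose that some $a_0$ has infinite order. Spread it out to a morphism $B\to A_0$, where $B$ is a smooth $k_0$-variety with function field $k$. By N\'eron's specialization theorem, $a_0(b)$ has infinite order for some closed point $b$. By Lemma \ref{detect} and Theorem \ref{glob}, there are a number field $k_1\supset k_0(b)$ and $x\in\h^1(k_1,T_lA_0^\vee)$ with $x\cup\kappa(a_0(b))\neq0$.

Let $B_1$ be the component of $B_{k_1}$ through the $k_1$-point $b$, and let $K$ be its function field. The class $x\cup\kappa(a_0)\in T_l\Br B_1$ is nonzero at $b$. Since $\Br B_1$ injects into $\Br K$, \eqref{cupzero} fails over $K$. The converse for $A_1=0$ is a case of Theorem \ref{main}(1).

2. By Proposition \ref{tate} in the appendix, the Tate conjecture for divisors is equivalent to the following statement.

\medskip\noindent
(H) If $K/\Q$ is finitely generated and $A/K$ is an abelian variety with zero constant part, then $T_l\h^1(K,A)=0$, that is, $\h^1(K,T_lA)=A(K)\otimes\Z_l$.
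\medskip

Assume (H), and suppose that every $a_0$ is torsion. It suffices to check \eqref{cupzero} for $i=1$ and $x=\kappa(a')$ with $a'\in A_1^\vee(K)$. This holds because, by Hilbert's Theorem 90, $a'$ lifts to the extension of $A_1^\vee$ by $\Gm$ defined by $a_1$.

Now assume that the converse always holds, and let $A/K$ be as in (H). Restriction from $K$ to $K(t)$, or to a finite extension, is injective on $T_l\h^1(K,A)$. After such extensions, $A$ is an isogeny factor of the Jacobian $J$ of a curve $X$ with a rational point $z$, where $J$ has zero constant part. This is clear if $\dim A\leq1$. Otherwise take the generic member of a Lefschetz pencil on a smooth complete intersection surface in $A$ (see the appendix). So we may assume $A=J$.

Let $\eta\in X(K(X))$ be the generic point. As in \cite{Bre}, we use it as a cusp. Property $\Lift{K(X)}$ for $D=z+\eta$ gives $x\cup\kappa(\eta-z)=0$ for all $x\in\h^1(K,T)$. Modulo $l^n$, the class $\kappa(\eta-z)$ is the generic fibre of the pullback to $X$ of multiplication by $l^n$ on $J$. Up to sign, the type of this torsor is the inclusion $J[l^n]\to\Pic X_{\bar K}$. By (F4), $x\bmod l^n$ dies in $\h^1(K,\Pic X_{\bar K})=\h^1(K,J)$ for every $n$. So the surjection $\h^1(K,T)\to T_l\h^1(K,J)$ is zero, which proves (H).
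\end{proof}

\section{Examples}\label{ex}

\subsection{Modular curves}

Let $X/\Q$ be $X_0(N)$, $X_1(N)$ or $X_{\rm split}(p)$, and let $D$ be the divisor of cusps. It is a torsion packet by the Manin--Drinfeld theorem, and it contains a rational point. So all sections lift, for every prime $l$ and over every field of characteristic zero. For $X_1(p)$ and $X_{\rm split}(p)$ over $\Q$, this was obtained for almost all $l$ in \cite{BE}.

\subsection{Dependence on $l$ over a fixed field}

Let $X=X_0(23)$, of genus two. The Mordell--Weil and Tate--Shafarevich groups of its Jacobian over $\Q$ are finite \cite{KL}. Infinitely many fibres of the hyperelliptic map are quadratic points $\{z,\bar z\}$. For a Weierstrass point $w$ we have $z-\bar z\sim2(z-w)$. By Raynaud's theorem \cite{Ray}, this class has infinite order for all but finitely many of these fibres.

For such a fibre, take $D=\infty+z+\bar z$. By Corollary \ref{fixedcor}, $\Lift\Q$ holds if and only if $l$ does not split in $\Q(z)$. By Corollary \ref{cormain}, for every $l$ the lifting property fails over some number field.

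\subsection{Division points on elliptic curves}

Let $X/\Q$ be an elliptic curve, $a\in X(k)$, and $D=[l]^{-1}(a)$. This is a torsion packet, and $\tau$ is the Kummer image of $a\otimes l^{-1}$. By \eqref{tauzero}, $\Cond K$ holds if and only if $a\in lX(K)+X(K)_{\rm tors}$. For $K=\Q_l$, this is an open subgroup of index $l$.

Choose an algebraic point $a\in X(\Q_l)$ outside this subgroup, and let $k=\Q(a)$. Then $D$ is a torsion packet and $U$ has a section, yet lifting fails over some finite extension of $k$.

If $X(\Q)$ has rank at least two, we can instead choose $a\in X(\Q)$ so that $\Cond{\Q_l}$ holds and $\Cond\Q$ fails. So the conditions in the two parts of Theorem \ref{main} are different.

\appendix
\section{The Tate conjecture and Weil--Ch\^atelet groups}

The proposition below is of a kind familiar since the work of Artin and Tate on fibred surfaces. We include a proof for completeness and claim no novelty for it.

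Let $Y/K$ be a smooth projective surface in characteristic zero, and let $X/K(t)$ be the generic member of a Lefschetz pencil on $Y$. The Jacobian of $X$ is isogenous to $(\BPic^0_Y)_{K(t)}\times A'$, where $A'$ corresponds to the vanishing cohomology. The geometric monodromy of $A'$ is open in the symplectic group \cite[Th\'eor\`eme 5.10]{Del}. So no nonzero factor of $A'$ can be defined over $\bar K$. In particular $A'$ has zero constant part.

\begin{prop}\label{tate}
Statement {\rm (H)} is equivalent to the Tate conjecture for divisors.
\end{prop}

\begin{proof}
Assume the Tate conjecture. It then also holds for open smooth varieties \cite[\S5]{Tat}. Let $A/K$ be as in (H). Extend it to an abelian scheme $\mathcal A$ over a smooth geometrically connected variety $B$ over a number field $k_0$, and put $V=T_lA\otimes\Q$. A bar denotes base change to $\bar k_0$.

At a point $b\in B$ of codimension one, the residue of a class in $\h^1(K,T_lA)$ lies in $T_l\mathcal A_b(-1)^{G_{k_0(b)}}$, which is zero by weights. By purity, $\h^1(K,T_lA)\otimes\Q=\h^1(B,V)$. By the Lang--N\'eron theorem $\h^0(\bar B,V)=0$, so $\h^1(B,V)=\h^1(\bar B,V)^{G_{k_0}}$.

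By the Leray spectral sequence, $\h^1(\bar B,V)$ is the part of $\h^2(\bar{\mathcal A}^\vee,\Q_l(1))$ on which $[2]^*$ has eigenvalue $2$. The corresponding part of $\Pic(\mathcal A^\vee)\otimes\Q_l$ is $A(K)\otimes\Q_l$. The Tate conjecture for $\mathcal A^\vee$ thus gives $\dim\h^1(B,V)\leq\rk A(K)$. By the Kummer sequence, the torsion-free module $T_l\h^1(K,A)$ is zero.

Conversely, assume (H). By the Lefschetz hyperplane and $(1,1)$ theorems, it suffices to prove the Tate conjecture for a surface $Y$ over a finitely generated field $k_0$, which we may replace by a finite extension. After blowing up, we may assume that there is a Lefschetz fibration $Y\to\mathbb P^1$ with irreducible fibres and a section. Let $j:B\to\mathbb P^1$ be the open subset over which it is smooth. Let $A'/k_0(t)$ be as above, and put $V=T_lA'\otimes\Q$.

The Leray filtration on $\h^2(\bar Y,\Q_l(1))$ has graded pieces $\Q_l$, $\Q_l$ and $\h^1(\bar{\mathbb P}^1,j_*V)\subset\h^1(\bar B,V)$. As before, $\h^1(\bar B,V)^{G_{k_0}}=\h^1(B,V)$, and this embeds in $\h^1(k_0(t),T_lA')\otimes\Q$. By (H), the space of Tate classes has dimension at most $2+\rk A'(k_0(t))$. By the Shioda--Tate formula, this number is the Picard number of $Y$ over $k_0$.
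\end{proof}

\end{document}
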